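\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\GCov}{G\textup{-Cov}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}

\title{The dimension of the stack of ramified Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Let $k$ be an algebraically closed field and $G$ a finite group scheme of order $n$ over $k$. Following Tonini \cite{T1}, a \emph{$G$-cover} is a finite, locally free and $G$-invariant morphism $f\colon X\to T$ for which $f_*\mathcal O_X$ is fppf locally the regular representation. These objects form an algebraic stack $\GCov$ of finite type. The torsors are open in it, and their closure, the main component, has dimension $0$.

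For $G$ diagonalizable, Tonini's structure theorem \cite{T1,T2} says that $\GCov$ is connected, that it is smooth only for $G=0,\mu_2,\mu_3,\mu_2^2$, and that it is reducible if $n\ge8$ and $G\not\simeq\mu_2^3$. He also proves reducibility for all non abelian linearly reductive groups \cite{T1,T3}. These results do not say how large the other components are. In this paper we compute the dimension of $\GCov$ exactly, and we find all the components of that dimension, for every linearly reductive group of sufficiently large order.

The closest precedent is the problem without a group. Poonen \cite{P}, adapting the enumeration of $p$-groups by Higman and Sims \cite{H,S}, proved that the scheme of commutative algebra structures of rank $n$ has dimension $\frac2{27}n^3+O(n^{8/3})$. We take two ideas from these works. The first is to look for large families among the algebras whose maximal ideal has cube zero. The second is that, by associativity, multiplication by a few elements controls many other products.

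We now state the results in the order in which they are proved. We write $\la X,Y\ra_H=\dim\Hom_H(X,Y)$, and we omit the subscript when $H=G$.

\subsection{Arbitrary finite group schemes.}

A triple $(H,V,W)$ is \emph{admissible} if $H\subseteq G$ is a linearly reductive subgroup and $V,W$ are representations of $H$ with $\ind_H^G(k\oplus V\oplus W)\simeq k[G]$.

\begin{main}\label{A}
For every finite group scheme $G$ we have
\[
\dim\GCov=\max_{(H,V,W)\ \textup{admissible}}\la S^2V,W\ra_H+O(n^{3/2}).
\]
If $G$ is not linearly reductive, this is at most $n^2/16+O(n^{3/2})$.
\end{main}

\subsection{Linearly reductive groups.}

Assume that $G$ is linearly reductive and write $k[G]=k\oplus R$. Given a decomposition $R=V\oplus W$, an equivariant surjection $S^2V\to W$ makes $k\oplus V\oplus W$ into a $G$-cover of $\Spec k$, with $WR=0$. Let $\mathcal Z_{V,W}$ be the closure of the locus of these covers, and set
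\[
d(V,W)=\la S^2V,W\ra+\la V,W\ra,\qquad \Delta(G)=\max_{R=V\oplus W}d(V,W).
\]

\begin{main}\label{B}
There is an absolute constant $n_0$ such that, for every linearly reductive $G$ of order $n\ge n_0$,
\[
\dim\GCov=\Delta(G)-n+1.
\]
The irreducible components of this dimension are exactly the $\mathcal Z_{V,W}$ with $d(V,W)=\Delta(G)$.
\end{main}

Up to $O(n^{3/2})$ this dimension lies between $\frac2{27}n^2$ and $\frac18n^2$, and both constants are optimal (Corollary \ref{range}). In particular, a finite group scheme of large order is linearly reductive if and only if $\dim\GCov>n^2/15$.

\subsection{Diagonalizable groups.}

For these groups we evaluate $\Delta(G)$ in closed form.

\begin{main}\label{C}
Let $G=\mathrm D(M)$, where $M$ is an abelian group of sufficiently large order $n$.
\begin{enumerate}
\item[1)] If $n$ is even, then $\dim\GCov=n^2/8-n+1-t$, where $t=0$ if $M$ has an element of order $4$ and $t=|M[2]|/4$ otherwise.
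\item[2)] If $n$ is odd, then
\[
\dim\GCov=\frac{n^2-12n+10+\max_q\varepsilon(q)}{10}.
\]
Here $q>1$ runs over the divisors of the exponent of $M$ and, with $h=n/q$, the number $\varepsilon(q)$ is given by
\[
\begin{array}{c|ccccc}
q\bmod5&0&1&2&3&4\\\hline
h>1&5h&2h-h^2&h^2+4h&h^2-4h&8h-h^2\\
h=1&5&11&5&7&7
\end{array}
\]
\end{enumerate}
\end{main}

For instance, $\dim\mu_p\textup{-Cov}=\lfloor(p^2-12p+21)/10\rfloor$ for large primes $p$. In general $\dim\GCov=\frac{\rho}{10}n^2+O(n)$, where
\[
\rho=\begin{cases}
1+p^{-2}&\text{if $n$ has a prime factor $\equiv\pm2\pmod5$ and $p$ is the least one,}\\
1&\text{if it has none and $5\mid n$,}\\
1-m^{-2}&\text{otherwise, $m$ being the exponent of $M$.}
\end{cases}
\]
If $G$ acts on $\mathbb A^r$ and all nonzero characters occur, then the equivariant Hilbert scheme is smooth and surjective of relative dimension $r$ over $\GCov$ \cite[\S3.2]{T1}. Thus we also obtain its dimension and its largest components.

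Theorem \ref{C} rests on an extremal problem for subsets of $M$. Its three cases resemble those found by Green and Ruzsa \cite{GR} for sum-free sets, and we follow them in singling out one large Fourier coefficient. For $M$ of prime order, the leading term of the extremal problem follows from the count of Schur triples by Samotij and Sudakov \cite{SS}.

Some lower bound on $n$ is necessary in Theorems \ref{B} and \ref{C}: for $\mu_4$ the formulas would give $-1$. We do not determine the least one.

\subsection{Notation.}

Representations are finite dimensional, and algebras are commutative and associative. The constants in $O(\cdot)$ are absolute. The symbol $o(\cdot)$ and the words ``for large $n$'' are uniform in the group and in the field. For restriction and induction we refer to \cite[Part I]{J}.

\section{Preliminaries on equivariant algebras.}

Let $X_G$ be the scheme of equivariant algebra structures on the representation $k[G]$ with unit $1$. By \cite[\S2.1]{T1}, after normalizing the unit, $\GCov$ is the quotient of $X_G$ by the group of equivariant automorphisms of $k[G]$ fixing $1$. This group is connected of dimension $n-1$. So the irreducible components of $X_G$ and $\GCov$ correspond, and
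\begin{equation}\label{atlas}
\dim\GCov=\dim X_G-n+1.
\end{equation}
A \emph{cocycle} on an algebra $A$ is a symmetric bilinear map $f\colon A\times A\to A$, with $f(1,-)=0$, such that $ab+\epsilon f(a,b)$ is an associative product over the dual numbers. The tangent vectors to $X_G$ are the equivariant cocycles.

Suppose that $G$ is linearly reductive. We will use the following facts without comment. The pairing $\la-,-\ra$ is symmetric and $\la X,k[G]\ra=\dim X$. Hence $\la X,Y\ra\le\dim X$ whenever $Y$, or its dual, is a subquotient of $k[G]$. An irreducible representation $U$ occurs $\dim U$ times in $k[G]$, so $\dim U\le\sqrt n$. The subrepresentations of $X$ isomorphic to a given $Y\subseteq X$ form a product of Grassmannians of dimension $\la Y,X/Y\ra$. Finally, if $V=\bigoplus V_i$, then
\begin{equation}\label{sym}
\sum_{i\ne j}\la V_i\otimes V_j,W\ra\le2\la S^2V,W\ra\le\la V\otimes V,W\ra+\sum_i\la V_i\otimes V_i,W\ra.
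\end{equation}

The next lemma says that a local algebra has few moduli once the products of pairs of generators are fixed.

\begin{lem}\label{cocycles}
Let $H$ be a linearly reductive group acting on a finite local algebra $k\oplus\mm$ and preserving $\mm$. Let $V$ be an equivariant complement of $\mm^2$ in $\mm$. Let $Z\subseteq\mm^2$ be a subrepresentation with $Z\mm=0$, and set $\nu=\dim\mm^2/Z$. Denote by $\mathcal C$ the space of equivariant cocycles such that
\[
f(\mm^i,\mm^j)\subseteq\mm^{i+j}\ \text{ for all }i,j,\qquad f(V,V)=f(Z,\mm)=0.
\]
Then there is a representation $X$ with $\dim\mm^3\le\dim X\le\nu^{3/2}$ and $\dim\mathcal C\le\la X,\mm\ra_H$.
\end{lem}

\begin{proof}
We recall Macaulay's theorem \cite[Theorem 4.2.10]{BH}. If a standard graded algebra has dimension $h=\sum_{i=j}^d\binom{k_i}i$ in degree $d$, with $k_d>\dots>k_j\ge j\ge1$, then its dimension in degree $d+1$ is at most $\sum\binom{k_i+1}{i+1}$. For $d\ge2$ this bound is at most $h^{3/2}$. Indeed, with $t=k_d-d$, we have $(k_i+1)/(i+1)\le1+t/2$ and $h\ge\binom{t+2}2\ge(1+t/2)^2$.

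Let $P$ be the symmetric algebra of $V$ and $\pi\colon P\to k\oplus\mm$ the natural surjection. Put $J=\pi^{-1}(Z)$ and let $J^*$ be its ideal of lowest degree forms. Then $\sum_{d\ge2}\dim(P/J^*)_d=\nu$. For $d\ge3$ choose an equivariant complement $X_d$ of $VJ^*_{d-1}$ in $P_d$, and put $X=\bigoplus X_d$. Macaulay's theorem gives $\dim X\le\nu^{3/2}$. Since $\pi(VJ)=0$, we have $\pi(VJ^*_{d-1})\subseteq\mm^{d+1}$. Thus $X_d$ surjects onto $\mm^d/\mm^{d+1}$, and $\dim\mm^3\le\dim X$.

For $f\in\mathcal C$, let $\pi+\epsilon\dot\pi$ be the homomorphism from $P$ to the deformed algebra that is the identity on $V$. Then
\[
\dot\pi(ab)=\pi(a)\dot\pi(b)+\dot\pi(a)\pi(b)+f(\pi a,\pi b).
\]
So $\dot\pi$ is equivariant, depends linearly on $f$ and determines $f$. It kills $P_{\le2}$ and sends $P_d$ into $\mm^d$. It also satisfies $\dot\pi(vj)=v\dot\pi(j)$ for $v\in V$ and $j\in J$.

Let $\mathcal C_e$ be the subspace on which $\dot\pi(P_d)\subseteq\mm^{d+e}$ for all $d$. We claim that the natural map
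\[
\mathcal C_e\longrightarrow\bigoplus_d\Hom_H(X_d,\mm^{d+e}/\mm^{d+e+1})
\]
has kernel $\mathcal C_{e+1}$. Take $f$ in the kernel and assume by induction that $\dot\pi(P_{d-1})\subseteq\mm^{d+e}$. If $j^*+j'\in J$ with $j^*\in P_{d-1}$ and $j'\in P_{\ge d}$, then
\[
\dot\pi(vj^*)=v\dot\pi(j^*)+v\dot\pi(j')-\dot\pi(vj')\in\mm^{d+e+1}.
\]
Hence $\dot\pi(P_d)\subseteq\mm^{d+e+1}$, which proves the claim. Summing over $e\ge0$ bounds $\dim\mathcal C$.
\end{proof}

\section{Covers and their stabilizers.}

In this section $G$ is arbitrary and we prove Theorem \ref{A}. As observed in \cite[\S4.3]{T1}, a $G$-cover can be induced from an algebra that is not the regular representation of the subgroup. This is the reason for the definition of admissible triple.

\begin{lem}\label{index}
Let $(H,V,W)$ be admissible, and put $D=k\oplus V\oplus W$ and $e=[G:H]$. Then $\la X,D\ra_H\le e\dim X$ for all $X$, and
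\[
\la S^2V,W\ra_H\le\frac{n^2}{8e}+n^{3/2}.
\]
\end{lem}

\begin{proof}
The representation $D$ is a quotient of the restriction of $\ind_H^GD\simeq k[G]$, and $\la X,k[G]\ra_H=e\dim X$. This gives the first claim. As $\dim D=|H|$, we deduce that
\[
\la V\otimes V,W\ra_H=\la V^*\otimes W,V\ra_H\le e|H|^2/4.
\]
If the $V_i$ are the irreducible summands of $V$, we also get $\sum_i\la V_i\otimes V_i,W\ra_H\le e|H|^{3/2}\le n^{3/2}$. Now apply (\ref{sym}) to $H$.
\end{proof}

\begin{prop}\label{stab}
Let $\Sigma\subseteq X_G(k)$ be a nonempty subset. There are $A\in\Sigma$ and an admissible triple $(H,V,W)$, with $H$ the stabilizer of a point of $\Spec A$, such that
\[
\dim\overline\Sigma\le\la S^2V,W\ra_H+O(n^{3/2}).
\]
\end{prop}

\begin{proof}
Let $A\in X_G(k)$, let $x$ be a point of $\Spec A$ and let $H$ be its stabilizer. Evaluation at $x$ makes $k$ a direct summand of the injective $H$-module $A$, so $H$ is linearly reductive. Let $I$ be the ideal of the orbit of $x$, so that $C_0=A/I=k[H\backslash G]$. Since $A^G=k$, the group $G(k)$ is transitive on the points of $\Spec A$, and $I$ is nilpotent.

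The fiber at $x$ is a tensor equivalence from equivariant $C_0$-modules to representations of $H$, with inverse $\ind_H^G$. Such modules are projective over $C_0$ and injective as $G$-modules, and taking invariants is exact on them. Hence the $I$-adic filtration splits equivariantly. Moreover $C=\operatorname{gr}_IA$ is induced from a graded $H$-algebra $D$ generated by $D_1$. Thus $(H,V,W)=(H,D_1,D_{\ge2})$ is admissible.

Let $\mathcal I$ be the scheme of pairs formed by a point of $X_G$ and a $G$-stable flag $F^\bullet$ in $k[G]$ with $F^iF^j\subseteq F^{i+j}$. The closure of the set of pairs $(A,I^\bullet)$, for $A\in\Sigma$, dominates $\overline\Sigma$. So it is enough to bound the tangent space of $\mathcal I$ at each such pair. As the flag splits, its equivariant deformations have dimension at most $\dim\End_G(A)=n$. The tangent vectors that fix the flag are equivariant filtered cocycles. Passing to leading terms, it remains to bound the space of equivariant cocycles on $C$ of degree $\ge0$.

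Let $\mathcal Q$ be the space of all cocycles on $C$. Let $\mathcal Q'$ consist of the $C_0$-bilinear ones and $\mathcal B$ of the coboundaries. All three are graded equivariant $C_0$-modules. We have $\mathcal Q/\mathcal B=T^1(C/k,C)$, and the sequence
\[
T^1(C/C_0,C)\longrightarrow T^1(C/k,C)\longrightarrow T^1(C_0/k,C)
\]
is exact \cite{LS}. Since $C$ is projective over $C_0$, it follows that $\mathcal Q/(\mathcal Q'+\mathcal B)$ embeds in the last term.

The ring $k[G]$ is locally a complete intersection, and this property descends along faithfully flat maps \cite{Av}. So the local rings of $C_0$ are complete intersections of length at most $n$, each defined by at most $\log_2n$ equations. Therefore $\dim T^1(C_0/k,C)\le n\log_2n$. By exactness of invariants, we also have $\dim\mathcal B^G\le\dim\End_G(C)=n$.

Finally, $\mathcal Q'^G$ is the space of $H$-equivariant cocycles on $D$. Restrict those of degree $\ge0$ to $V\times V$, and apply Lemma \ref{cocycles} with $Z=0$ and Lemma \ref{index}. Their dimension is at most $\la S^2V,W\ra_H+e|H|^{3/2}$, and $e|H|^{3/2}\le n^{3/2}$.
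\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For an admissible triple, each element of $\Hom_H(S^2V,W)$ defines an algebra structure on $k\oplus V\oplus W$. Induction then gives an injective morphism $\Hom_H(S^2V,W)\to X_G$. Together with Proposition \ref{stab} and (\ref{atlas}), this proves the formula. If $G$ is not linearly reductive, then $e\ge2$ in Lemma \ref{index}.
\end{proof}

\section{The largest components for linearly reductive groups.}

In this section $G$ is linearly reductive and $k[G]=k\oplus R$. The proof of Theorem \ref{B} comes after two lemmas on representations.

\begin{lem}\label{lower}
We have $\Delta(G)\ge\frac2{27}n^2-O(n^{3/2})$.
\end{lem}

\begin{proof}
Write $R=\bigoplus R_i$ with $R_i$ irreducible. The numbers $\la R_i\otimes R_j,R_l\ra$ add up to $(n-1)(n-2)$. Those with a repeated index contribute at most $3\sum(\dim R_i)^2\le3n^{3/2}$. Put each $R_i$ independently into $V$ with probability $2/3$, and into $W$ otherwise. By (\ref{sym}), the expectation of $\la S^2V,W\ra$ is at least $\frac12\cdot\frac4{27}(n^2-O(n^{3/2}))$.
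\end{proof}

\begin{lem}\label{exchange}
Let $c=1/2000$ and let $n$ be large. Suppose that $R=V\oplus W$ with $\la S^2V,W\ra\ge n^2/14$, and that $W=W'\oplus N$ with $\dim N\le cn$. Then
\[
\la S^2V,W'\ra+\la V,W\ra\le\Delta(G)-cn\dim N.
\]
\end{lem}

\begin{proof}
Let $Y$ be the largest representation that embeds in both $V$ and $V^*$. It is self dual, and we first show that it is large. Write $V=Y\oplus V'$. As $V'$ and $V'^*$ have no common summand, we have $k[G]\simeq V'\oplus V'^*\oplus C$ with $C$ self dual.

Extend $\tau(X_1,X_2,X_3)=\dim(X_1\otimes X_2\otimes X_3)^G$ trilinearly and put $F=V'+\frac12C$, so that $F+F^*=k[G]$. The numbers $\tau(F,F^*,F)$ and $\tau(F,F^*,F^*)$ are equal by duality, and they add up to $n^2/4$. Since also $\tau(F,F,F+F^*)=n^2/4$, we get $\tau(F,F,F)=n^2/8$. Now $W$ embeds in $V'^*\oplus C$, so
\[
\la V'\otimes V',W\ra\le\tau(V',V',V'+C)\le\tau(F,F,F)=n^2/8.
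\]
By (\ref{sym}) we obtain $n^2/7-n^{3/2}\le\la V\otimes V,W\ra\le n^2/8+2n\dim Y$. Therefore $\dim Y-1\ge n/120$.

Choose a decomposition $R=\bigoplus R_j$ into irreducibles compatible with $Y$, $V$ and $W$. Consider the numbers $t_{ij}=\la R_i\otimes R_j,N\ra$ with $R_i\subseteq Y$. Their sum is
\[
\la Y^*\otimes N,R\ra\ge(\dim Y-1)\dim N.
\]
We split them into three groups.
\begin{itemize}
\item Those with $R_j\subseteq W$ add up to at most $\la V\otimes N,W\ra$, because $Y^*\simeq Y\subseteq V$.
\item Those with $R_j\subseteq V$ and either $j\ne i$ or $\dim R_i=1$ add up to at most $2\la S^2V,N\ra$.
\item The others are the $t_{ii}$ with $\dim R_i\ge2$. Each of them equals $t_{ij}$ for some $j\ne i$ with $R_j\simeq R_i$. So their sum is at most that of the first two groups.
\end{itemize}
It follows that $4\la S^2V,N\ra+2\la V\otimes N,W\ra\ge\frac n{120}\dim N$.

If $\la S^2V,N\ra\ge\frac n{720}\dim N$, the lemma follows from $d(V,W)\le\Delta(G)$. Otherwise $\la V\otimes N,W\ra\ge\frac n{720}\dim N$. As $\la V\otimes N,N\ra\le(\dim N)^2$ and $\la V,N\ra\le\dim N$, we then have
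\[
\Delta(G)\ge d(V\oplus N,W')\ge\la S^2V,W'\ra+\la V,W\ra+\Big(\frac n{720}-cn-1\Big)\dim N,
\]
which is enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Consider the points of $X_G$ at which $R$ is an ideal with $R^3=0$ and $R^2\simeq W$. Over the Grassmannian of the possible $R^2$, they form a bundle whose fiber is the set of equivariant surjections $S^2V\to W$. So this locus, if nonempty, is irreducible of dimension $d(V,W)$.

Suppose that $d(V,W)=\Delta(G)$. Lemmas \ref{lower} and \ref{exchange} give $\la S^2V,N\ra\ge cn\dim N\ge\la W,N\ra$ for every irreducible $N\subseteq W$. Hence a surjection exists, and $\dim X_G\ge\Delta(G)$.

Let now $Y$ be an irreducible component of $X_G$ with $\dim Y\ge\Delta(G)$. It remains to show that on $Y$ the subspace $R$ is an ideal with $R^3=0$. If $R$ is not an ideal, no point of the cover has stabilizer $G$. By Proposition \ref{stab} and Lemma \ref{index}, such algebras form a locus of dimension at most $n^2/16+O(n^{3/2})<\Delta(G)$. Thus $R$ is an ideal on all of $Y$. Being the ideal of an orbit, it is nilpotent.

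Assume by contradiction that $R^3\ne0$ generically on $Y$. Fixing $R^2$, we find a decomposition $R=V\oplus W$ and an irreducible locally closed $\mathcal Y\subseteq Y$ on which $R^2=W$ and $R^3\ne0$, with
\[
\dim Y\le\dim\mathcal Y+\la V,W\ra.
\]
Write $R=\bigoplus_{i\in\Lambda}R_i$ with $R_i$ irreducible, and put $R_I=\bigoplus_{i\in I}R_i$ for $I\subseteq\Lambda$. For a point of $\mathcal Y$, denote by
\[
\gamma\colon S^2V\to W,\qquad\eta_I\colon V\otimes W\to R_I
\]
the components of the multiplication. Set
\[
K(I)=\{w\in W\mid\eta_I(V,w)=0\},\qquad\nu(I)=\dim W/K(I),\qquad\nu=\nu(\Lambda).
\]
Since $V$ generates $R$, the subspace $Z=K(\Lambda)$ is the annihilator of $R$ in $W$. In particular $1\le\nu\le n$. Shrinking $\mathcal Y$, we may assume that the isomorphism classes of all the $R^j$ and $K(I)$ are constant. These subspaces then define morphisms from $\mathcal Y$ to Grassmannians.

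\emph{Step 1: $\gamma$ almost determines the algebra.} The choice of $Z$ depends on at most $\nu$ parameters. The choice of the flag $(R^j)_{j\ge3}$ depends on at most $\dim R^3$ parameters. Once these and $\gamma$ are fixed, the tangent vectors lie in the space $\mathcal C$ of Lemma \ref{cocycles}. Therefore
\begin{equation}\label{step1}
\dim Y\le\dim\gamma(\mathcal Y)+\la V,W\ra+3\nu^{3/2}.
\end{equation}
By Lemma \ref{lower}, it follows that $\la S^2V,W\ra\ge n^2/14$.

\emph{Step 2: a large part of $\eta_\Lambda$ has few parameters.} Put $t=8/c+1$ and $\theta=c/(8t)$. We claim that there is $I\subseteq\Lambda$ with
\begin{equation}\label{step2}
\nu(I)\ge\theta\nu,\qquad\dim\eta_I(\mathcal Y)\le2\theta n\,\nu(I).
\end{equation}
Let $\lambda=\nu n^{-3/4}$, and let $J\subseteq\Lambda$ maximize $\nu(J)-\lambda\dim R_J$. Then $\dim R_J\le n^{3/4}$, and $\nu(J\cup\{i\})\le\nu(J)+\lambda\dim R_i$ for all $i$.

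If $\nu(J)\ge\theta\nu$, take $I=J$. The map $\eta_J$ is given by $K(J)$ and an element of $\Hom_G(V\otimes W/K(J),R_J)$. So it depends on at most $2\nu(J)n^{3/4}$ parameters.

If $\nu(J)<\theta\nu$, take $I=\Lambda$. The map $\eta_\Lambda$ is given by $K(J)$, by the subspaces $K_i=K(J\cup\{i\})$ of $K(J)$, and by elements of the spaces $\Hom_G(V\otimes W/K_i,R_i)$. The number of parameters is at most
\[
\nu+\sum_i\lambda\dim R_i+\sum_i(\theta\nu+\lambda\dim R_i)\dim R_i\le\theta\nu n+3\nu n^{3/4}.
\]
In both cases (\ref{step2}) holds for large $n$.

\emph{Step 3: $\eta_I$ imposes many conditions on $\gamma$.} Since irreducible representations have dimension at most $\sqrt n$, we can split $V$ into at most $t$ summands of dimension at most $cn/4$. Fix a point of $\mathcal Y$, and hence a value of $\eta_I$. For one of the summands $S$, the subrepresentation
\[
K=\{w\in W\mid\eta_I(S,w)=0\}
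\]
has codimension at least $\nu(I)/t$. Let $N$ be a complement of $K$ in $W$. If $\dim N>cn$, replace $N$ by a summand of dimension between $cn/2$ and $cn$. In either case
\[
N\cap K=0,\qquad\nu(I)/t\le\dim N\le cn.
\]
Write $V=S\oplus V_1$ and $W=W'\oplus N$.

On the fiber of $\eta_I$ through our point, associativity gives the linear conditions
\[
\eta_I(s,\gamma(a,b))=\eta_I(b,\gamma(s,a))\qquad\text{for }s\in S,\ a,b\in V.
\]
A solution $\gamma$ that vanishes on $S\times V$ takes values in $K$. Thus the space of solutions meets $\Hom_G(S^2V_1,N)$ only in zero. Its dimension is therefore at most
\[
\la S^2V,W'\ra+\la S\otimes V,N\ra\le\la S^2V,W'\ra+\tfrac c4n\dim N.
\]
By (\ref{step2}) we also have $\dim\eta_I(\mathcal Y)\le\frac c4n\dim N$. Apply the fiber dimension theorem to the closure of $(\eta_I,\gamma)(\mathcal Y)$, on which the conditions above still hold. We get
\[
\dim\gamma(\mathcal Y)\le\la S^2V,W'\ra+\tfrac c2n\dim N.
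\]
Now (\ref{step1}) and Lemma \ref{exchange} yield
\[
\dim Y\le\Delta(G)-\frac c2n\dim N+3\nu^{3/2}\le\Delta(G)-\nu\Big(\frac{c\theta}{2t}n-3\sqrt n\Big).
\]
For large $n$ this is a contradiction.
\end{proof}

\begin{cor}\label{range}
For $G$ linearly reductive we have
\[
\tfrac2{27}n^2-O(n^{3/2})\le\dim\GCov\le\tfrac18n^2+O(n^{3/2}).
\]
If $G$ has a central subgroup $\mu_2$, the dimension is $\frac18n^2+O(n^{3/2})$. If $G$ is constant and its nontrivial conjugacy classes have at least $\kappa$ elements, the dimension is $(\frac2{27}+O(\kappa^{-1/2}))n^2$. In particular it is $(\frac2{27}+o(1))n^2$ for symmetric groups and for non abelian simple groups.
\end{cor}

\begin{proof}
The bounds follow from Theorem \ref{B} and Lemmas \ref{lower} and \ref{index}. Given a central $\mu_2$, let $V$ be the part of $k[G]$ on which it acts nontrivially. Then $\dim V=n/2$, and $\la S^2V,W\ra=\dim S^2V-\la S^2V,k\ra\ge n^2/8-n/2$.

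For $G$ constant we can compute with complex characters. For any decomposition $R=V\oplus W$, both $\sum_g|\chi_V(g)|^2$ and $\sum_g|\chi_W(g)|^2$ are at most $n^2$. Hence $|\chi_W(g)|\le n/\sqrt\kappa$ for $g\ne1$, and
\[
\la V\otimes V,W\ra=\frac1n\sum_g\chi_V(g)^2\overline{\chi_W(g)}\le\frac4{27}n^2+\frac{n^2}{\sqrt\kappa}.
\]
We conclude by (\ref{sym}).
\end{proof}

\section{The dimension for diagonalizable groups.}

Let $G=\mathrm D(M)$. The decompositions $R=V\oplus W$ correspond to the subsets $A\subseteq M-\{0\}$. Under this correspondence $d(V,W)$ becomes the number $N(A)$ of unordered pairs $\{x,y\}\subseteq A$, with $x=y$ allowed, such that $x+y\notin A\cup\{0\}$. By Theorem \ref{B}, we have to compute the maximum of $N$.

Put $B=M-A$, $\alpha=|A|/n$ and $\beta=|B|/n=1-\alpha$. Let $E$ be the number of ordered pairs in $A$ with sum in $B$, and $T$ the number of ordered pairs in $B$ with sum in $B$. Then
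\begin{equation}\label{ET}
E=2N(A)+O(n),\qquad E=n|B|-2|B|^2+T.
\end{equation}
For odd $n$, counting the pairs $(x,-x)$ and $(x,x)$ gives the precise relation
\begin{equation}\label{NE}
2N(A)=E-n+|B\cup-B|+|\{x\in B\mid x/2\notin B\}|.
\end{equation}

\subsection{Intervals.}

Write $e(\theta)=\cos\theta+\sqrt{-1}\sin\theta$. Let $n$ be prime to $6$, let $\chi$ be a complex character of $M$ of order $q>1$, and put $h=n/q$. The \emph{level} of $x\in M$ is the integer $i$ with $|i|<q/2$ and $\chi(x)=e(2\pi i/q)$. An \emph{interval} is the set of all elements with level in $[-j,l]$, where $0\le j,l<q/3$.

Set $s=|l-j|$ and $y=5(j+l+1)-2q$, and let $w\in\{0,1,2\}$ count the odd numbers among $j,l$. If $B$ is this interval, then
\[
T=h^2\Big((j+l+1)^2-\tbinom{j+1}2-\tbinom{l+1}2\Big).
\]
The last two terms of (\ref{NE}) are $h(j+l+1+s)$ and $h(j+l+w)/2$. Hence $E=h^2E_q(j,l)$ and $10N(A)=n^2-2n+\Phi$, where
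\[
E_q(j,l)=\frac{q^2}5+\frac{1-s^2}4-\frac{y^2}{20},\qquad
\Phi=\frac{h^2(5-5s^2-y^2)}4+\frac{h(3y+10s+5w-5)}2.
\]

\begin{lem}\label{intervals}
The maximum of $E_q(j,l)$ over all integers $j,l\ge0$ is $\lfloor(q^2+1)/5\rfloor$, and it is attained by an interval. For large $n$, the maximum of $\Phi$ over the intervals is $\varepsilon(q)$.
\end{lem}

\begin{proof}
The constraints are that $y\equiv-2q\pmod5$ and that $s+y$ is odd. If $s$ is odd, then $w=1$. If $s$ is even, then $w=2$ when $y\equiv s+1\pmod4$, and $w=0$ otherwise.

For $q\equiv0,1,2,3,4\pmod 5$ consider respectively
\[
(s,y)=(1,0),\ (0,3),\ (0,1),\ (0,-1),\ (1,2).
\]
These give intervals with $E_q=\lfloor(q^2+1)/5\rfloor$, and with $\Phi$ as in the first row of the table in Theorem \ref{C}. As $E_q$ is always an integer not exceeding $q^2/5+1/4$, the first claim follows.

Put $D=5s^2+y^2$. The only other pairs with $D<21$ are $(1,-2)$ and $(0,-3)$, and they do not improve $\Phi$. If $D\ge21$ and $h\ge5$, then $3y+10s\le\sqrt{29D}$ gives $\Phi\le15h-4h^2<2h-h^2$. This settles the case $h>1$.

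If $h=1$, then $4\Phi=24+10w-5(s-2)^2-(y-3)^2$, so $\Phi\le11$. Moreover $n$ determines $\Phi$ modulo $10$. It is therefore enough to attain the values of the second row. The pairs above do so, if we replace them by $(2,3)$ for $q\equiv1$ and by $(1,4)$ for $q\equiv3$.
\end{proof}

\subsection{The dominant character.}

From now on $A$ maximizes $N$. For $X\subseteq M$ and a character $\psi$, put $\widehat X(\psi)=n^{-1}\sum_{x\in X}\psi(x)$. By (\ref{ET}) and Parseval's identity,
\begin{equation}\label{fourier}
E/n^2=\alpha^2\beta+\sum_{\psi\ne1}|\widehat B(\psi)|^2\operatorname{Re}\widehat B(\psi),\qquad\sum_{\psi\ne1}|\widehat B(\psi)|^2=\alpha\beta.
\end{equation}
Choose $\chi\ne1$ with $r=\operatorname{Re}\widehat B(\chi)$ maximal. Replacing $\chi$ by its inverse if necessary, we write $\widehat B(\chi)=a\,e(\varphi)$ with $a\ge0$ and $0\le\varphi\le\pi$. Let $q$ be the order of $\chi$, let $H$ be its kernel and put $h=n/q$. We have
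\begin{equation}\label{crude}
E/n^2\le\alpha\beta(\alpha+r).
\end{equation}
For $\lambda=0.151,\ 0.22,\ 0.32$, the maximum of $\alpha(1-\alpha)(\alpha+\lambda)$ on $[0,1]$ is less than $0.1823,\ 0.1982,\ 0.2215$ respectively.

Consider a weighted sum of the $m$-th roots of unity, with weights in $[0,1]$ of total $t$. Its modulus is at most $\sin(\pi t/m)/\sin(\pi/m)$. Indeed, for integral $t$ its projection on any direction is maximized by $t$ consecutive roots. For other $t$ that maximum is interpolated linearly, and the sine is concave.

Suppose that $q\ge5$ is odd. The values of $\chi$ and of $-\chi$ are then distinct $2q$-th roots of unity. Taking $m=q$ and $m=2q$, we get for all $X,Y\subseteq M$
\begin{equation}\label{roots}
|\widehat X(\chi)|\le\kappa_q\sin\frac{\pi|X|}n,\qquad|\widehat X(\chi)-\widehat Y(\chi)|\le2K\sin\frac{\pi(|X|+|Y|)}{2n},
\end{equation}
where $\kappa_q=1/(q\sin(\pi/q))$ and $K=\kappa_{10}=0.323606\ldots$ The choice $X=B$, $Y=A$ shows that $a\le K<0.324$.

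\begin{proof}[Proof of Theorem \ref{C} when $(n,6)>1$]
Let $n$ be even. Comparison with a subgroup of index $2$ gives $E/n^2\ge1/4-o(1)$. As $r\le\beta$, (\ref{crude}) shows that $\beta$ and $r$ are $1/2+o(1)$. Parseval's identity then forces $\chi=\chi^{-1}$. So $q=2$, and $B$ differs from $H$ in $o(n)$ elements.

Let $n$ be odd and divisible by $3$. A subgroup of index $3$ gives $E/n^2\ge2/9-o(1)$, so $r>0.32$ by (\ref{crude}). By Parseval's identity, $|\widehat B(\psi)|<0.151$ for $\psi\ne1,\chi^{\pm1}$. If $q\ge5$, we would get
\[
E/n^2\le\alpha\beta(\alpha+0.151)+2(0.324)^2(0.324-0.151)<0.219,
\]
which is false. So $q=3$ and $r\le\min(\beta,\alpha/2)$. Now (\ref{crude}) shows that $\beta$ and $r$ are $1/3+o(1)$. Again $B$ differs from $H$ in $o(n)$ elements.

In both cases $B=H$. Indeed, moving an element of $A\cap H$ into $B$ creates at least $h/2-o(n)$ of the pairs counted by $N$, and destroys $o(n)$. Moving an element of $B-H$ into $A$ creates $h-o(n)$ pairs, and destroys at most $h/2+o(n)$.

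For $q=3$ we find $N(A)=h^2-h=(n^2-2n+\varepsilon(3))/10$, and $\varepsilon(3)$ is the largest value of $\varepsilon$. For $q=2$ we find $N(A)=n^2/8-|M[2]\setminus H|/2$. A subgroup of index $2$ contains either all of $M[2]$ or half of it. One containing all of it exists if and only if $M/M[2]\simeq2M$ has even order, that is, if and only if $M$ has an element of order $4$.
\end{proof}

In the rest of the paper $n$ is prime to $6$, and levels refer to $\chi$. By Lemma \ref{intervals} we have $E/n^2\ge24/121-o(1)$. So, for large $n$, (\ref{crude}) and the bound $E\le|A|^2$ give
\begin{equation}\label{start}
E/n^2>0.1983,\qquad0.22<r\le a<0.324,\qquad\varphi<\pi/3,\qquad\beta<0.56.
\end{equation}

\begin{lem}\label{two}
Put $m=(2a+r)/3$. Then $\operatorname{Re}\widehat B(\psi)\le0.435-m$ for all $\psi\ne1,\chi^{\pm1}$.
\end{lem}

\begin{proof}
The cubic Hermite interpolant of $\sqrt z$ at the points $\cos^2(\pi/8)$ and $\cos^2(3\pi/8)$ lies above $\sqrt z$, because the fourth derivative of $\sqrt z$ is negative. Substituting $z=\cos^2(t/2)$, we get
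\[
|\cos(t/2)|\le P(t)=p_0+p_1\cos t-p_2\cos2t+p_3\cos3t,
\]
where, to six decimals, $(p_0,p_1,p_2,p_3)=(0.653281,\,0.402497,\,0.067650,\,0.019814)$.

Write $\chi=e(\theta)$ and $\psi=e(\theta')$, and put $Z=\cos(\theta-\varphi/2)+\cos\theta'$. This function on $M$ has mean zero, so
\[
a\cos\frac\varphi2+\operatorname{Re}\widehat B(\psi)=\frac1n\sum_BZ\le\frac1{2n}\sum_M|Z|\le\frac1n\sum_MP\Big(\theta+\theta'-\frac\varphi2\Big)P\Big(\theta-\theta'-\frac\varphi2\Big).
\]
Expand the last product. The characters $\xi=\chi\psi$ and $\omega=\chi\psi^{-1}$ are nontrivial, and $\xi\ne\omega^{\pm1}$. As $n$ is prime to $6$, the only terms with nonzero mean, apart from $p_0^2$, come from relations $\xi^j=\omega^{\pm l}$ with $j\ne l$ in $\{1,2,3\}$. Such a relation contributes the product of the two coefficients times $\frac12\cos((j\mp l)\varphi/2)$.

For $\{j,l\}=\{1,2\}$ the contribution is negative, since $\varphi<\pi/3$. If there are relations for both $(1,3)$ and $(3,1)$, then $\xi$ and $\omega$ have order $5$, and there is no relation for $\{j,l\}=\{2,3\}$. So the mean is at most
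\[
p_0^2+\max\big(p_1p_3,\ \tfrac12p_1p_3+p_2p_3\big)<0.435.
\]
We conclude because $\cos(\varphi/2)\ge(2+\cos\varphi)/3$.
\end{proof}

For $x\in M$ put $\delta(x)=|B\setminus(x+B)|/n$ and $\delta'(x)=|B\setminus(x-B)|/n$. Both are at most $1/2$. Moving $x\ne0$ from $B$ to $A$ changes $2N$ by $n(2\delta(x)+\delta'(x)-\alpha)+O(1)$, and moving it the other way has the opposite effect. By maximality,
\begin{equation}\label{local}
2\delta+\delta'\le\alpha+o(1)\ \text{ on }B-\{0\},\qquad2\delta+\delta'\ge\alpha-o(1)\ \text{ on }A.
\end{equation}

\begin{prop}\label{window}
For large $n$, every element of $B$ has level $i$ with $|i|<q/3$. Moreover $B$ contains every element of level $i$ with $0\le i\le q/11$.
\end{prop}

\begin{proof}
By (\ref{fourier}) and Lemma \ref{two},
\[
E/n^2\le f(a,r):=\alpha^2\beta+2a^2r+(0.435-m)(\alpha\beta-2a^2).
\]
If $\chi(x)=e(\theta)$, the Fourier coefficients of $x+B$ and $x-B$ at $\chi$ are $a\,e(\theta+\varphi)$ and $a\,e(\theta-\varphi)$.

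Suppose first that $x\in B$ and $2\pi/3\le\theta\le4\pi/3$. For $B'=x\pm B$, apply the second inequality of (\ref{roots}) to $B\setminus B'$ and $B'\setminus B$. By concavity and (\ref{local}),
\[
a\big(\sqrt3+\sin(\tfrac\pi3-\varphi)\big)\le a\big(2\sin\tfrac\theta2+\sin(\tfrac\theta2-\varphi)\big)\le3K\sin\frac{\pi\alpha}3+o(1).
\]
The left side is at least $(\sqrt3-1)a+\sqrt3r$. Bound the right side by its tangent line at $\beta=0.35$ and use $a>0.22$. This gives
\[
r+0.42a\le L:=0.512-0.456\beta.
\]
In particular $L>0.312$. Fix $\beta$. The function $f$ increases with $r$, since $\partial f/\partial r=(8a^2-\alpha\beta)/3$. Along the lines $r=a$ and $r=L-0.42a$ it is convex for $a\ge0.22$: the second derivatives are $24a-1.74$ and $4(\frac43L-0.435+0.32a)$. Hence $f(a,r)$ is at most its value at one of the first three points of the table below.

Suppose next that $x\in A$ and $0\le\theta\le2\pi/11$. Note that $\theta=0$ if $q=5$ or $7$. For $B'=x\pm B$ we have $1_B+1_{B'}-1=1_{B\cap B'}-1_{A\setminus B'}$. Apply the first inequality of (\ref{roots}) to these two sets, and use
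\[
\sin\pi(\beta-\delta)+\sin\pi(\alpha-\delta)=2\sin\pi\beta\cos\pi\delta.
\]
By concavity and (\ref{local}),
\[
3m\cos\tfrac\theta2\le a\big(2\cos\tfrac\theta2+\cos(\tfrac\theta2-\varphi)\big)\le3\kappa_q\sin\pi\beta\cos\frac{\pi\alpha}3+o(1).
\]
We have $\kappa_q/\cos(\theta/2)\le\kappa_5=0.34026\ldots$ The function $\sin\pi\beta\cos(\pi\alpha/3)$ is concave for $\beta\ge1/4$, and $\beta\ge1/4$ holds because $E/n^2\le\alpha\beta$. Its tangent line at $\beta=0.4$ gives
\[
0.22\le m\le0.076+0.466\beta.
\]
Since $a^2r\le m^3$ and $a\ge m$, we have $f(a,r)\le f(m,m)$. By convexity, $f(a,r)$ is at most its value at the first or the last point of the table.

At each of the four points, $f$ is a cubic polynomial in $\beta$. We round the coefficients to five decimals.
\[
\begin{array}{l|l|l}
\text{point}&f&\text{local maximum}\\\hline
a=r=0.22&0.00048+1.215\beta-2.215\beta^2+\beta^3&0.1975\text{ at }0.364\\
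a=r=L/1.42&0.07440+0.77492\beta-1.39684\beta^2+0.54641\beta^3&0.1979\text{ at }0.349\\
a=0.324,\ r=L-0.42a&0.05925+0.96604\beta-1.94169\beta^2+0.848\beta^3&0.1974\text{ at }0.313\\
a=r=0.076+0.466\beta&-0.00327+1.32968\beta-2.81588\beta^2+1.87078\beta^3&0.1980\text{ at }0.380
\end{array}
\]
The leading coefficients are positive, and all four values at $\beta=0.56$ are below $0.19$. So each cubic is below $0.1982$ on $[0,0.56]$. In both cases this contradicts (\ref{start}).
\end{proof}

\subsection{Reduction to intervals.}

Let $b_i$ be the number of elements of $B$ of level $i$. Let $b_+$ and $b_-$ be the numbers of elements of $B$ of positive and of negative level. By Proposition \ref{window}, we have $b_0=h$, and levels add as integers in every relation $x+y=z$ in $B$.

Let $s_0$ be the number of pairs $(x,y)\in B^2$ such that $x$ has positive level, $y$ has negative level and $x+y\notin B$. Let $s_1$ be the number of pairs $(y,z)\in B^2$ such that the level of $y$ lies strictly between $0$ and that of $z$, and $z-y\notin B$. Sorting the pairs counted by $T$ according to the signs of their levels, we find
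\[
T=h^2+2\sum_{i\ne0}b_i^2+2(b_+b_--s_0)+\frac12\Big(b_+^2+b_-^2-\sum_{i\ne0}b_i^2\Big)-s_1.
\]
Therefore
\begin{equation}\label{slack}
E=F-2s_0-s_1,\qquad F=n|B|-2|B|^2+h^2+\frac32\sum_{i\ne0}b_i^2+\frac{b_+^2+b_-^2}2+2b_+b_-.
\end{equation}

\begin{lem}\label{inner}
For large $n$, the set $B$ contains every element of level $i$ with $|i|<q/6$.
\end{lem}

\begin{proof}
Since $|B|=h+b_++b_-$, the function $F$ is affine in each variable $b_i\in[0,h]$. At a vertex of this box with $j$ negative and $l$ positive full levels, it equals $h^2E_q(j,l)$. By Lemma \ref{intervals} and the maximality of $A$,
\begin{equation}\label{near}
h^2\Big\lfloor\frac{q^2+1}5\Big\rfloor\ge F\ge E\ge h^2\Big\lfloor\frac{q^2+1}5\Big\rfloor-O(n).
\end{equation}
In particular $s_0+s_1=O(n)$.

For $q=5$ there is nothing to prove. For $q=7$ only $(j,l)=(1,1)$ maximizes $E_q$. So, by (\ref{near}), $B$ is up to $o(n)$ elements the union of $H$, one positive level and one negative level. These levels are $\pm1$, because $r>0.22$. On them $2\delta+\delta'=3/7+o(1)$, while $\alpha=4/7+o(1)$. We conclude by (\ref{local}).

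Let $q\ge11$ and put $u=\lfloor q/11\rfloor\ge q/22$. Call an element $z\in B$ of level $i\ne0$ \emph{good} if at most $\sqrt n$ elements of $A$ have level strictly between $0$ and $i$ and within distance $u$ of $i$. The levels $1,\dots,u$ lie in $B$, so each such element of $A$ gives, together with $z$, a pair counted by $s_0$ or $s_1$. Hence only $O(\sqrt n)$ elements of $B-H$ fail to be good.

Suppose that there is a good element of level $i>u+1$. The levels from $i-u$ to $i-\lceil u/2\rceil$ contain at least $n/44$ elements, so they contain a good one. We can repeat this, and after a bounded number of steps we reach a level at most $u+1$. The same argument applies to negative levels.

Let $l$ and $-j$ be the extreme levels of good elements, taken to be $0$ if there are none of that sign. We have shown that $B$ differs in $O(\sqrt n)$ elements from a set $B^*\supseteq H$ that contains all levels strictly between $-j$ and $l$ and has no element outside $[-j,l]$. Counting level by level in $B^*$, we get for $x$ of level $i\ne0$
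\[
n\delta(x)\le|i|h+o(n),\qquad n\delta'(0)\le\max(h,|b_+-b_-|)+o(n).
\]

On the other hand, $b_i^2\le hb_i$ gives
\[
F\le\frac{n^2}5+\frac{h^2}4-\frac{(b_+-b_-)^2}4-\frac54\Big(|B|-\frac{2n}5\Big)^2.
\]
By (\ref{near}) we have $(b_+-b_-)^2+5(|B|-2n/5)^2\le9h^2/5+O(n)$. The Cauchy--Schwarz inequality then yields
\[
|B|+\max(h,|b_+-b_-|)\le\frac{2n+8h}5+o(n).
\]
As $\delta'(x)\le\delta(x)+\delta'(0)$, we obtain
\[
2\delta(x)+\delta'(x)-\alpha\le\frac{15|i|+8-3q}{5q}+o(1).
\]
Suppose that $|i|<q/6$. The fraction is $-2/11$ if $q=11$. If $q\ge13$, it is at most $(11-q)/(10q)\le-1/65$. So $x\in B$ by (\ref{local}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C} when $(n,6)=1$]
Every divisor of the exponent of $M$ is the order of a character. By Lemma \ref{intervals}, it is enough to find an interval for $\chi$ whose complement does at least as well as $A$.

Consider the pairs $(x,z)\in A\times B$ such that the level of $x$ lies strictly between $0$ and that of $z$. By Proposition \ref{window} and Lemma \ref{inner}, the two levels differ by less than $q/6$, so $\pm(z-x)\in B$. It follows that both $s_0$ and $s_1$ equal the number of these pairs:
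\[
s_0=s_1=\sum_{0<i<i'}\big((h-b_i)b_{i'}+(h-b_{-i})b_{-i'}\big).
\]
Thus (\ref{slack}) becomes
\[
E=nh-h^2+\sum_{i\ne0}(n-h-3h|i|)b_i-2b_+b_-.
\]
The same two results show that, for $x\in B$, we have $x/2\notin B$ exactly when the level of $x$ is odd. By (\ref{NE}), we get $2N(A)\le\Psi$, where
\[
\Psi=(n-h)(h-1)+\sum_{i\ne0}(n-h-3h|i|)b_i-2b_+b_-+2\sum_{i>0}\min(h,b_i+b_{-i})+\sum_{i\text{ odd}}b_i.
\]
Equality holds when $B$ is an interval.

We now modify the integers $b_i\in[0,h]$ without decreasing $\Psi$. Moving one unit to a level of the same sign closer to $0$ increases the first sum by at least $3$. It decreases the last two terms by at most $2$ and $1$. So we may assume that, for some $j$ and $l$, all levels strictly between $-j$ and $l$ are full and all levels outside $[-j,l]$ are empty.

If $j=l$ and both end levels are partially filled, then $\Psi$ is convex along the segment on which $b_l+b_{-l}$ is constant. We may therefore assume that one of the two is empty or full. In all cases $\Psi$ is now affine in each partially filled level, which can then be made empty or full in turn. The result is an interval.
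\end{proof}

\end{document}
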